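\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Bim}{\operatorname{Bim}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cone}{\operatorname{Cone}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\CCh}{\mathsf{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\TT}{\mathcal{T}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem{construction}[theorem]{Construction}
\numberwithin{equation}{section}

\begin{document}

\title[Rank of finite groups of bimeromorphic self-maps]{Boundedness of rank for finite groups of bimeromorphic self-maps of complex fourfolds and symplectic manifolds}
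\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that finite groups of bimeromorphic self-maps of a compact complex fourfold of non-negative Kodaira dimension have bounded rank. It follows that the same is true for an $n$-dimensional compact complex manifold of Kodaira dimension at least $\max(0,n-4)$. We also prove it for compact holomorphic symplectic manifolds of any dimension. No K\"ahler assumption is made.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns finite subgroups of the group $\Bim(X)$ of bimeromorphic self-maps of a compact complex manifold $X$. There are two basic questions about them. The first asks whether they are abelian up to bounded index, that is, whether $\Bim(X)$ is \emph{Jordan}. The second asks whether they have \emph{bounded rank}, that is, whether there is a number $r$ such that $\Bim(X)$ contains $(\ZZ/p\ZZ)^r$ for no prime~$p$. We deal with the second question. We write $\kappa(X)$ for the Kodaira dimension of $X$ and $a(X)$ for its algebraic dimension.

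Let us recall what is known. For the group $\Aut(X)$ of biholomorphic self-maps, the answer is given by topology.

\begin{theorem}[\cite{MS63}]
\label{thm-mann-su}
If $(\ZZ/p\ZZ)^r$ acts faithfully on a closed connected manifold, then $r$ is bounded in terms of the dimension and the mod $p$ Betti numbers of the manifold.
\end{theorem}

A finite subgroup of $\Bim(X)$ acts biholomorphically on a modification of $X$. This modification depends on the subgroup and there is no control over its Betti numbers, so Theorem~\ref{thm-mann-su} gives no bound. For projective $X$, boundedness of rank follows from the minimal model program and the boundedness of Fano varieties, see \cite{PSh14}, \cite{Bi21} and \cite[\S3]{LMZ25}. If in addition $\chi(\mathcal{O}_X)\neq0$, there are explicit bounds \cite{KZh24}. For compact complex surfaces it follows from the classification \cite[Theorem 1.7]{PSh21}. For the non-K\"ahler symplectic manifolds of Bogomolov and Guan it was deduced in \cite[\S8]{BKKY20} from their construction.

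As for the Jordan property, it holds for compact K\"ahler threefolds with $\kappa(X)\geq0$ by a theorem of A.~Golota \cite{Go21}. K.~Loginov \cite{Lo22} proved it for all compact complex $n$-folds with $\kappa(X)\geq n-2$, and for K\"ahler ones with $\kappa(X)\geq n-3$. His main tool is the following result, which reduces the problem to the fibers of the pluricanonical map.

\begin{theorem}[{\cite[Theorem 1.4]{Lo22}}]
\label{thm-loginov}
Let $X$ be a compact complex manifold with $\kappa(X)\geq 0$, and let $m$ be sufficiently large and divisible. Then the finite subgroups of the image of $\Bim(X)$ in $\mathrm{GL}(\HH^0(X,mK_X))$ have bounded order.
\end{theorem}

The restrictions on $\kappa(X)$ in \cite{Lo22} arise because the fibers are treated by classification or by minimal models. Neither is available for non-K\"ahler manifolds of dimension greater than two. Our main result allows arbitrary four-dimensional fibers.

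\begin{theorem}
\label{thm-main}
Let $X$ be an $n$-dimensional compact complex variety with $\kappa(X)\geq0$. Assume that $\kappa(X)\geq n-4$ or, more generally, that $a(X)\geq n-4$. Then the finite subgroups of $\Bim(X)$ have bounded rank.
\end{theorem}

The essential case is that of a fourfold with $\kappa(X)=0$, for instance a fourfold with trivial canonical bundle. A simpler form of the argument works in any dimension if $X$ has enough holomorphic forms of small degree. In particular, it extends the result of \cite{BKKY20} to all compact holomorphic symplectic manifolds.

\begin{theorem}
\label{thm-forms}
Let $X$ be an $n$-dimensional compact complex manifold. Assume that some non-zero holomorphic $n$-form on $X$ is a product of closed holomorphic forms of degree at most~$3$. Then the finite subgroups of $\Bim(X)$ have bounded rank. This applies whenever $X$ has a generically non-degenerate closed holomorphic $2$-form.
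\end{theorem}

Known results on finite groups then give the following.

\begin{corollary}
\label{cor-main}
Let $X$ be as in Theorem~\ref{thm-main} or Theorem~\ref{thm-forms}.
\begin{enumerate}
\item There is a constant $R$ such that every finite subgroup of $\Bim(X)$ is generated by $R$ elements. In particular, $\Bim(X)$ does not contain every finite group.
\item For every $e$, the finite subgroups of $\Bim(X)$ of exponent dividing $e$ have bounded order.
\end{enumerate}
\end{corollary}

Our proofs combine two known ideas. One is to control holomorphic forms through integral cohomology, as in \cite[\S14]{Ue75} and \cite{Lo22}. The other is W.~Browder's method of exponents in Tate cohomology \cite{Br83}, see also \cite{Ad88}. Equivariant lifts of classes of degree $2$ were used in a related way for symplectomorphisms in \cite{MiR18}.

What has to be added is a way to neutralize the unbounded cohomology contributed by the exceptional divisors. On a fourfold we remove the first cohomology of these divisors from the cochain complex. The divisors ruled over non-ruled surfaces can be split off. Those fibered over curves have a canonical correction which makes them isotropic. Weak factorization is used only to verify these two statements, and it need not be equivariant.

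We do not prove the Jordan property for the manifolds above, and we do not treat manifolds of negative Kodaira dimension. For a general fivefold our method would also require control of the fourth cohomology of a modification, which we do not have. Thus the following question is left open.

\begin{question}
Do the finite subgroups of $\Bim(X)$ have bounded rank for every compact complex manifold $X$? Is $\Bim(X)$ Jordan whenever $\kappa(X)\geq0$?
\end{question}

\section{Preliminaries}

Our terminology follows \cite{Ue75}. Varieties are irreducible and reduced. Manifolds are connected unless they are defined as disjoint unions. A \emph{typical} point is a point outside a suitable proper closed analytic subset. Cohomology has integer coefficients unless others are indicated. We use canonical, and hence equivariant, resolution and principalization \cite{BM97}.

The following reduction is standard, cf.\ \cite[\S8]{BKKY20}.

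\begin{lemma}
\label{lem-fibration}
Let $\varphi\colon X\dashrightarrow W$ be a dominant $\Bim(X)$-equivariant meromorphic map of compact complex varieties whose typical fiber $F$ is irreducible. Assume that finite subgroups have bounded rank in the image of $\Bim(X)$ in $\Bim(W)$, and in $\Bim(F)$ for each typical $F$. Then they have bounded rank in $\Bim(X)$.
\end{lemma}

\begin{proof}
We may assume that $X$ and $W$ are smooth and $\varphi$ is holomorphic. If the assertion fails, there is a sequence of elementary abelian subgroups $G_i\subset\Bim(X)$ of unbounded rank acting trivially on $W$. Each non-trivial element of each $G_i$ is a local isomorphism without fixed points outside a proper analytic subset. By Baire's theorem, some typical fiber $F$ is contained in none of these countably many subsets. Then all $G_i$ embed into $\Bim(F)$, a contradiction.
\end{proof}

\subsection{Models}
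\label{subsec-models}
Fix a compact complex manifold $X$ of dimension $n$ and a non-zero holomorphic $n$-form $\Omega$ on it. After a modification, we assume that the support $K$ of its divisor has simple normal crossings.

\begin{definition}
A \emph{model} is a modification $\pi\colon Y\to X$ such that $Y$ is smooth and the support $D_Y$ of the divisor of $\pi^*\Omega$ has simple normal crossings. An \emph{elementary modification} is the blow-up $\mu\colon Y'\to Y$ of a model along a submanifold $C$ of codimension at least $2$ which has simple normal crossings with $D_Y$.
\end{definition}

The components of $D_Y$ are the strict transforms of the components of $K$ together with all $\pi$-exceptional divisors. The word \emph{exceptional} for a component of $D_Y$ always refers to $\pi$. We write $i_E$ for the embedding of a component $E$.

\begin{lemma}
\label{lem-factorization}
For every model $Y$ there are models $Y=Y_0,Y_1,\ldots,Y_l=X$ such that, for each $j$, either $Y_j\to Y_{j+1}$ is an elementary modification, or $Y_{j+1}\to Y_j$ is an elementary modification with center in $D_{Y_j}$.
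\end{lemma}

\begin{proof}
The map $\pi$ identifies $Y\setminus D_Y$ with $U=X\setminus\pi(D_Y)$. Principalizing the ideal of $\pi(D_Y)$, we get a composition of elementary modifications $X'\to X$ with $X'\setminus D_{X'}=U$. By the weak factorization theorem for compact complex manifolds \cite[Theorem 0.3.1]{AKMW02}, one can connect $Y$ and $X'$ by blow-ups and blow-downs whose centers are smooth, lie in the complement of $U$, and have normal crossings with it. Moreover, every intermediate manifold maps holomorphically to $Y$ or to $X'$, and so it is a model.
\end{proof}

Recall that $\HH^0$ and $\HH^1$ are torsion free and do not change under modifications of compact manifolds or under passing to a projective bundle. We use these identifications without comment. Let $\mu\colon Y'\to Y$ be an elementary modification with center $C$ and exceptional divisor $F$. For $k=0,1$ the blow-up formula reads
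\begin{equation}
\label{eq-blowup}
\HH^{k+2}(Y')=\mu^*\HH^{k+2}(Y)\oplus i_{F*}\HH^k(F),
\end{equation}
where $\mu^*$ and $i_{F*}$ are injective. If $E$ is a component of $D_Y$ with strict transform $E'$, and $\alpha\in\HH^k(E)$, then
\begin{equation}
\label{eq-pullback}
\mu^*i_{E*}\alpha=
\begin{cases}
i_{E'*}\alpha+i_{F*}(\alpha|_C)&\text{if } C\subset E,\\
i_{E'*}\alpha&\text{otherwise.}
\end{cases}
\end{equation}

\begin{lemma}
\label{lem-low-degree}
For every model $Y$ and $k=0,1$, the map
\[
\Big(\pi^*,\sum i_{E*}\Big)\colon\ \HH^{k+2}(X)\oplus\bigoplus_{E\ \mathrm{exceptional}}\HH^k(E)\to\HH^{k+2}(Y)
\]
is bijective.
\end{lemma}

\begin{proof}
This is trivial for $Y=X$. By \eqref{eq-blowup} and \eqref{eq-pullback}, it holds for a model if and only if it holds for an elementary modification of that model. Apply Lemma~\ref{lem-factorization}.
\end{proof}

\subsection{Invariant classes}
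\label{subsec-classes}
Let $T^d(X)\subset\HH^d(X,\QQ)$ be the smallest subspace whose complexification contains the classes of all closed holomorphic $d$-forms. The complexification also contains their conjugates. If $\pi\colon Y\to X$ is a modification with $Y$ smooth, then $\pi^*$ is bijective on closed holomorphic forms and split injective on integral cohomology. So it identifies $T^d(X)$ with $T^d(Y)$, together with their integral lattices. Thus $\Bim(X)$ acts on a lattice in $T^d(X)$.

We call a finite subgroup $G\subset\Bim(X)$ \emph{neat} if it acts trivially on all $T^d(X)$. By Minkowski's theorem, every finite subgroup has a neat subgroup of index bounded in terms of $X$. Hence it is enough to bound the rank of neat subgroups.

A neat subgroup $G$ preserves $\Omega$, since a holomorphic $n$-form is determined by its cohomology class. Take the closure of the image of the map $x\mapsto(gx)_{g\in G}$ in $X^{|G|}$, resolve it equivariantly, and principalize the divisor of $\Omega$. We get a model $Y$ on which $G$ acts biholomorphically and preserves $D_Y$. We call it a \emph{$G$-model}.

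\begin{lemma}
\label{lem-classes}
Assume that $d\leq3$ or $d=n=4$. Then every element of $T^d(X)$ has a positive multiple represented by a class $t\in\HH^d(X)$ with the following property. For every neat subgroup $G$ and every $G$-model $\pi\colon Y\to X$, the class $\pi^*t$ is $G$-invariant. If $d=n=4$, then in addition $\pi^*t$ restricts to zero on every component of $D_Y$.
\end{lemma}

\begin{proof}
Start with any integral representative $t$ of a multiple. For $g\in G$ the class $\delta=g^*\pi^*t-\pi^*t$ is torsion. It is enough to arrange that $\delta\in\pi^*\HH^d(X)$, because we can then multiply $t$ by the order of the torsion subgroup of $\HH^d(X)$. For $d\leq3$ all torsion classes come from $X$ by Lemma~\ref{lem-low-degree}.

Let $d=n=4$. The pullback of $t$ to a compact complex manifold of dimension less than $4$ is torsion. Passing to a multiple, we assume that $t$ vanishes on each component of $K$. It also vanishes on each subvariety of dimension at most $2$. Indeed, the fourth cohomology of such a subvariety is $\ZZ$ or $0$, and it injects into that of a resolution. Therefore $\pi^*t$ vanishes on all components of $D_Y$, and so does $\delta$.

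Now move $\delta$ along the chain of Lemma~\ref{lem-factorization}. Vanishing on all boundary components is preserved by pullback under a blow-up with center in the boundary. Conversely, let $\mu\colon Y'\to Y''$ be an elementary modification with center $C$ and exceptional divisor $F$. Since $\HH^4(Y',F)=\HH^4(Y'',C)$, a class vanishing on all components of $D_{Y'}$ has the form $\mu^*\delta''$. The class $\delta''$ vanishes on the components of $D_{Y''}$, since their cohomology injects into that of their strict transforms. Hence $\delta$ comes from $X$.
\end{proof}

\subsection{Group theory}
\label{subsec-groups}
From now on $X$ is fixed, while the prime $p$, the group $G\simeq(\ZZ/p\ZZ)^r$, and everything constructed from $G$ vary. Thus our statements concern families of objects indexed by the groups $G$. A quantity is \emph{bounded} if it has a bound independent of $p$ and $G$. The letter $c$ denotes a bounded non-negative integer which may change from one occurrence to the next.

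\begin{definition}
An abelian group is \emph{negligible} if it is annihilated by $p^c$. A $G$-module is \emph{small} if it has a bounded number of generators as an abelian group. A $G$-module $L$ is \emph{tame} if $\HH^k(G,L)$ is negligible for all $k\geq2$.
\end{definition}

Small modules are closed under submodules, quotients and extensions. The words \emph{modulo small modules} refer to the corresponding quotient abelian category.

\begin{lemma}
\label{lem-tame}
Let $L'$ be a finite direct sum of modules induced from uniformly small modules over subgroups of $G$. The number of summands need not be bounded. Then $\HH^k(G,L')$ is negligible for all $k\geq1$. Any module $L$ isomorphic to $L'$ modulo small modules is tame.
\end{lemma}

\begin{proof}
For the first assertion, Shapiro's lemma allows us to assume that $L'$ itself has a bounded number $d$ of generators. We may tensor it with the $p$-adic integers $\ZZ_p$. The image $R$ of $\ZZ_p[G]$ in its endomorphism ring is generated by at most $d^2$ elements over $\ZZ_p$. If $u=1+p^2y\in R$ satisfies $u^p=1$, then $p^3y(1+py')=0$ for some $y'\in R$, and so $p(u-1)=0$. There are at most $p^{d^2}$ such elements, and $|R/p^2R|\leq p^{2d^2}$. Hence the kernel $G_0$ of the action has index at most $p^{3d^2}$. By the K\"unneth and universal coefficient formulas, $p$ annihilates the cohomology of $G_0$ with trivial coefficients in positive degrees. By transfer, $p^{3d^2+1}$ annihilates $\HH^k(G,L')$.

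An isomorphism modulo small modules is represented by a map $f\colon L_0\to L'/L'_0$, where $L_0\subset L$ and the modules $L/L_0$, $L'_0$, $\ker f$ and $\operatorname{coker}f$ are small. For $k\geq 2$, the long exact sequences show in turn that $\HH^k(G,-)$ is negligible for $L'/L'_0$, for $\operatorname{im}f$, for $L_0$, and for $L$. They involve the cohomology of small modules only in degrees $k-1$, $k$ and $k+1$.
\end{proof}

We work in the bounded derived category of $G$-modules. We call a complex $N$ \emph{tame below degree $d$} if $\HH^j(N)$ is zero for $j<0$ and tame for $0\leq j<d$. We call $N$ \emph{thin} if its Tate hypercohomology $\widehat{\HH}^*(G,N)$ is negligible. If two terms of a distinguished triangle are thin, then so is the third. The next lemma is the form of the argument of \cite{Br83} that we need.

\begin{lemma}
\label{lem-browder}
Fix $d\geq0$ and a non-zero integer $m$.
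\begin{enumerate}
\item If $N$ is tame below degree $d$ and $u\in\HH^d(N)^G$, then there is a morphism $\ZZ[-d]\to N$ sending $1$ to $p^cu$.
\item If $N$ is thin and some composition $\ZZ[-d]\to N\to\ZZ[-d]$ is multiplication by $p^cm$, then the rank $r$ of $G$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Hom(\ZZ[-d],N)=\HH^d(G,N)$. In the hypercohomology spectral sequence, the differentials starting from $\HH^d(N)^G$ land in subquotients of the negligible groups $\HH^k(G,\HH^{d+1-k}(N))$, where $2\leq k\leq d+1$. This proves (1). In the situation of (2), multiplication by $p^cm$ on $\widehat{\HH}^0(G,\ZZ)=\ZZ/p^r\ZZ$ factors through a negligible group. So $p^r$ divides $p^cm$, with a new value of $c$.
\end{proof}

Let $G$ act holomorphically on a finite disjoint union $Z$ of compact complex manifolds of dimension $s$, and let $\CCh(Z)$ be its cochain complex. Cup product and integration give an isomorphism $\mathrm{RHom}_{\ZZ}(\CCh(Z),\ZZ)\simeq\CCh(Z)[2s]$ in the derived category of $G$-modules. So equivariant holomorphic maps induce both pullback and Gysin morphisms there. By the K\"unneth formula,
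\begin{equation}
\label{eq-correspondences}
\Hom(\CCh(Z),\CCh(Z')[k])=\HH_G^{k+2s}(Z\times Z'),
\end{equation}
where $\HH_G$ denotes Borel equivariant cohomology. Composition of morphisms is the usual composition of correspondences.

\begin{lemma}
\label{lem-thin}
If $\dim Z$ and the ranks of the stabilizers of points of $Z$ are bounded, then $\CCh(Z)$ is thin.
\end{lemma}

\begin{proof}
An equivariant triangulation represents $\CCh(Z)$ by a complex of bounded length whose terms are sums of modules $\ZZ[G/H]$, where $H$ is a stabilizer. The Tate cohomology of $\ZZ[G/H]$ is annihilated by $|H|$.
\end{proof}

In particular, $\CCh(Y)$ is thin for a $G$-model $Y$, because the stabilizers embed into $\mathrm{GL}_n(\CC)$. If $\CCh(Y)$ were tame below degree $4$, the case of fourfolds would follow at once. The next example shows why we cannot expect this.

\begin{example}
Let $G$ act freely on a compact curve $B$. The image of $\HH^2_G(B)$ in $\HH^2(B)$ has index $|G|$, while $\HH^3(G,\ZZ)$ is annihilated by $p$. Hence $\HH^2(G,\HH^1(B))$ contains an element of order at least $|G|/p$. By Lemma~\ref{lem-low-degree}, modules such as $\HH^1(B)$ may contribute to $\HH^3(Y)$.
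\end{example}

\section{Exceptional divisors on fourfolds}
\label{sec-divisors}

In this section $n=4$, and no group action is involved. We call a compact complex surface \emph{ruled} if it is bimeromorphic to the product of $\PP^1$ and a curve. By the classification, a non-ruled surface contains at most countably many rational curves. In particular, it is not dominated by a ruled surface. It has a unique minimal model, and bimeromorphic maps between such minimal models are biholomorphic \cite[Proposition 3.5]{PSh21}.

\begin{definition}
A component $E$ of $D_Y$ has \emph{type I} if it is bimeromorphic to $B_E\times\PP^2$, where $B_E$ is a smooth curve of positive genus. It has \emph{type II} if it has a dominant meromorphic map with typical fiber $\PP^1$ to a minimal non-ruled surface $S_E$.
\end{definition}

A meromorphic map from a manifold to a curve of positive genus is holomorphic. So a component of type I has a canonical holomorphic map $q_E\colon E\to B_E$, whose typical fiber is a rational surface. For a component of type II, the fiber is the only rational curve through a very general point. So the map to $S_E$ is canonical too, and the two types exclude each other.

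For $E$ of type II, let $\widehat E$ be the canonical resolution of the graph of this map, with its maps $\rho_E\colon\widehat E\to S_E$ and $\widehat\imath_E\colon\widehat E\to Y$. Put
\[
b_E=\rho_{E*}\widehat\imath_E^{\,*}\colon\HH^{k+2}(Y)\to\HH^k(S_E).
\]
By the projection formula, any other resolution gives the same map. We need two properties of $\rho_E$.
\begin{itemize}
\item[(F1)] A typical fiber $\ell_E$ is a smooth rational curve in $E$ which avoids any given curve or ruled surface in $E$. Indeed, the exceptional divisors of $\widehat E\to E$ are ruled, and neither curves nor ruled surfaces dominate $S_E$.
\item[(F2)] Outside a finite subset of $S_E$, all fibers of $\rho_E$ are unions of rational curves. Indeed, only finitely many fibers have dimension $2$. Away from them $\rho_E$ is flat, so the fibers are degenerations of $\PP^1$.
\end{itemize}

Consider the graph whose vertices are the components of $D_Y$ and whose \emph{edges} are the non-ruled components of their pairwise intersections. Let $\TT(E)$ be the set of vertices in the connected component of $E$. By (F1), the curve $\ell_E$ meets the other components of $D_Y$ only in points of edges.

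\begin{proposition}
\label{prop-structure}
Every model $Y$ has the following properties.
\begin{enumerate}
\item Each exceptional component is rational, or of type I, or of type II.
\item Let $E$ be an exceptional component of type I. Then all other members of $\TT(E)$ are exceptional and of type II. Moreover, $q_E$ extends in exactly one way to a collection of holomorphic maps $q_V\colon V\to B_E$, $V\in\TT(E)$, which agree along the edges.
\item For $k=0,1$ the map
\[
\Theta=(b_V\circ i_{E*})\colon\bigoplus_E\HH^k(E)\to\bigoplus_V\HH^k(S_V)
\]
is bijective. Here $E$ and $V$ run over the exceptional components of type II.
\end{enumerate}
\end{proposition}

\begin{proof}
The assertions are vacuous for $Y=X$. By Lemma~\ref{lem-factorization}, it is enough to show that they hold for $Y$ if and only if they hold for $Y'$, where $\mu\colon Y'\to Y$ is an elementary modification. Let $C$ be its center and $F$ its exceptional divisor, and denote strict transforms by primes. Note that $b_{V'}\circ\mu^*=b_V$.

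If $C\subset E$, then $F\cap E'$ is the projectivized normal bundle of $C$ in $E$. Otherwise $F\cap E'$ is a bundle of projective spaces of positive dimension over $C\cap E$. So all components of $F\cap E'$ are ruled, except when $C$ is a non-ruled surface contained in $E$. In that case $F\cap E'$ is a section of $F\to C$.

\emph{Suppose that $C$ is a point, a curve, or a ruled surface.} Then $F$ is rational or of type I. The graph of $Y'$ is the graph of $Y$ with an isolated vertex $F$ added. This settles (1) and (2).

Let $V$ be of type II. By (F1), the curve $\ell_{V'}$ avoids $F$. So for $\beta\in\HH^k(F)$ the class $b_{V'}(i_{F*}\beta)$ vanishes outside a proper analytic subset of $S_V$. Since it has degree $k\leq1$, it is zero. By \eqref{eq-pullback}, the maps $\Theta$ for $Y$ and $Y'$ coincide.

\emph{Suppose that $C$ is a non-ruled surface.} Then $F$ is of type II, and $S_F$ is the minimal model of $C$. The center lies in zero, one or two components of $D_Y$. Accordingly, the new vertex $F$ is isolated, is attached by one edge, or subdivides the edge $C$. Thus the old vertices are distributed among the connected components as before.

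A holomorphic map from $F$ to a curve of positive genus is constant on the fibers of $F\to C$, and so it is the same thing as a map from $C$. Therefore the collections of maps in (2) for $Y$ and for $Y'$ correspond bijectively. This settles (1) and (2).

Finally, we have $b_F\circ\mu^*=0$, and $b_F\circ i_{F*}=-\mathrm{id}$ on $\HH^k(F)=\HH^k(S_F)$. Make the unipotent change of coordinates given by \eqref{eq-pullback} in the source of the map $\Theta$ for $Y'$. This map then becomes block triangular, and its diagonal blocks are the map $\Theta$ for $Y$ and $-\mathrm{id}$. This settles (3).
\end{proof}

\begin{corollary}
\label{cor-correction}
For each exceptional component $E$ of type I, there is a unique divisor with integer coefficients
\[
\widetilde E=\sum_{V\in\TT(E)}m_VV
\]
such that $m_E=1$ and $\widetilde E\cdot\ell_V=0$ for all $V\in\TT(E)\setminus\{E\}$.
\end{corollary}

\begin{proof}
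For $k=0$ the map $\Theta$ is the intersection matrix between the exceptional components of type II and their fibers. It is invertible over $\ZZ$. By (F1), it is block diagonal with respect to the connected components of the graph. By Proposition~\ref{prop-structure}(2), the set $\TT(E)\setminus\{E\}$ is empty or indexes one of the blocks.
\end{proof}

The set $\TT(E)$, the maps $q_V$ and the numbers $m_V$ are characterized in terms of $(Y,D_Y,E)$ alone. So they are compatible with automorphisms of the pair $(Y,D_Y)$, although the map $\pi$ used to prove their existence need not be.

\section{Proof of main results}

We use the conventions of Section~\ref{subsec-groups}. We begin with Theorem~\ref{thm-forms}, which does not need Section~\ref{sec-divisors}.

\begin{proof}[Proof of Theorem~\ref{thm-forms}]
Write $\Omega=\sigma_1\wedge\ldots\wedge\sigma_s\neq0$, where $\sigma_j$ is a closed holomorphic form of degree $d_j\leq3$. After a modification, we are in the setting of Section~\ref{subsec-models}. We have $\int_X\Omega\wedge\overline\Omega\neq0$. By multilinearity, there are $t_j,t'_j\in T^{d_j}(X)$ such that
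\[
m=\int_X t_1\cdots t_s\,t'_1\cdots t'_s\neq0.
\]
Replace them by the integral classes given by Lemma~\ref{lem-classes}.

Let $G\simeq(\ZZ/p\ZZ)^r$ be a neat subgroup, and let $Y$ be a $G$-model. The modules $\HH^0(Y)$ and $\HH^1(Y)$ are small. Consider the equivariant map to $\HH^2(Y)$ from the permutation module on all components of $D_Y$. Its kernel and cokernel are small by Lemma~\ref{lem-low-degree}, since the number of non-exceptional components is fixed. By Lemma~\ref{lem-tame}, the complex $\CCh(Y)$ is tame below degree $3$.

By Lemma~\ref{lem-browder}(1), the classes $p^c\pi^*t_j$ and $p^c\pi^*t'_j$ lift to $\HH^*_G(Y)$. The product of the lifts, followed by integration, gives morphisms
\[
\ZZ[-2n]\to\CCh(Y)\to\ZZ[-2n]
\]
whose composition is multiplication by $p^cm$. Since $\CCh(Y)$ is thin, $r$ is bounded by Lemma~\ref{lem-browder}(2).
\end{proof}

Now let $X$ be a fourfold as in Section~\ref{subsec-models}, let $G\simeq(\ZZ/p\ZZ)^r$ be a neat subgroup, and let $Y$ be a $G$-model. We construct a thin complex to replace $\CCh(Y)$ in the argument above.

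\begin{construction}
\label{constr-complex}
Divide the components of $D_Y$ into three $G$-invariant sets. The set $\EE_2$ consists of all components of type II. The set $\EE_1$ consists of the components of type I whose whole $G$-orbit is exceptional. The set $\EE_0$ consists of the remaining components. Put
\[
L_j^k=\bigoplus_{E\in\EE_j}\HH^k(E),\qquad B=\bigsqcup_{E\in\EE_1}B_E,\qquad S=\bigsqcup_{E\in\EE_2}S_E.
\]
The group $G$ acts holomorphically on $B$, on $S$, and on the disjoint union of the $\widehat E$ for $E\in\EE_2$. Consider the complexes
\[
A=\CCh(B)[-2],\qquad M=\CCh(Y),\qquad P=\CCh(S)[-2]\oplus\CCh(B)[-4],
\]
and the morphisms $a\colon A\to M$ and $b\colon M\to P$ given by
\[
a=\sum_{E\in\EE_1}\ \sum_{V\in\TT(E)}m_V\,i_{V*}q_V^*,\qquad
b=\Big(\big(\rho_{E*}\widehat\imath_E^{\,*}\big)_{E\in\EE_2},\ \big(q_{E*}i_E^*\big)_{E\in\EE_1}\Big).
\]
The sets $\TT(E)$ with $E\in\EE_1$ are pairwise disjoint, and $G$ permutes them compatibly with the $q_V$ and $m_V$. So the disjoint union of all $V$ with a given value of $m_V$ has equivariant maps to $B$ and to $Y$. This defines $a$ in the derived category of $G$-modules. The morphism $b$ is defined there in the same way.
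\end{construction}

\begin{lemma}
\label{lem-isotropic}
We have $b\circ a=0$ in the derived category of $G$-modules.
\end{lemma}

\begin{proof}
Under \eqref{eq-correspondences}, the morphism $a$ is the equivariant class of the cycle $\sum m_V\Gamma_V$ in $B\times Y$, where $\Gamma_V$ is the graph of $q_V$. We regard it as a class with supports in $\bigcup\Gamma_V$. The two components of $b\circ a$ are obtained from it by pullback and proper pushforward. So they come from classes with supports
\[
\xi\in\HH^2_{G,R}(B\times S),\qquad\xi'\in\HH^0_{G,R'}(B\times B).
\]
Here $R$ is the union of the images of $V\times_Y\widehat W$ for $W\in\EE_2$, and $R'$ is the union of the images of $V\cap W$ for $W\in\EE_1$. In both cases $V\in\TT(E)$ with $E\in\EE_1$.

Consider $R'$ first. If $V=W$, or if a component of $V\cap W$ is an edge, then $W\in\TT(E)$, and so $W=E$. The image of that component lies in the diagonal, because the maps agree along edges. Every other component of $V\cap W$ is ruled, so it cannot dominate a product of two curves of positive genus. Thus $\dim R'\leq1$, and $\xi'=0$.

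Now consider $R$. The maps $q_V$ contract all rational curves. By (F2), the projection $R\to S$ has finite fibers outside a finite subset of $S$. Therefore $\dim R\leq2$, and each two-dimensional component of $R$ dominates a component of $S$. The group $\HH^j_R(B\times S)$ vanishes for $j<2$, and for $j=2$ it is freely generated by these components. Hence
\[
\HH^2_{G,R}(B\times S)=\HH^2_R(B\times S)^G.
\]
So it is enough to show that the multiplicities of $\xi$ vanish, and they can be computed over a typical point $s\in S_W$.

Let $\ell_W$ be the fiber over $s$, and let $E\in\EE_1$. If $W\notin\TT(E)$, then $\ell_W$ avoids all members of $\TT(E)$, and $R$ does not meet $B_E\times\{s\}$. Let $W\in\TT(E)$. Then $q_W$ is constant on $\ell_W$, and $\ell_W$ meets the other members of $\TT(E)$ only along edges. So $R$ meets $B_E\times\{s\}$ in the single point $(q_W(\ell_W),s)$. The multiplicity at this point is the degree of $\xi$ on $B_E\times\{s\}$, which equals $\widetilde E\cdot\ell_W=0$. Thus $\xi=0$.
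\end{proof}

Complete $b$ to a distinguished triangle $Q\to M\to P$. By Lemma~\ref{lem-isotropic}, the morphism $a$ has a lift $\widetilde a\colon A\to Q$. Choose one, and put
\[
N=\Cone(\widetilde a\colon A\to Q).
\]

\begin{lemma}
\label{lem-N-thin}
The complex $N$ is thin.
\end{lemma}

\begin{proof}
We know that $M$ is thin. By Lemma~\ref{lem-thin}, it remains to bound the rank of the stabilizer $H$ of a point of $B_E$ or $S_E$. Let $H_1\subset H$ be the kernel of the action on this curve or surface. The group $H/H_1$ acts faithfully on a tangent space, so its rank is at most $2$. The kernel of the action of $H_1$ on the divisor $E$ is cyclic. The quotient by this kernel acts faithfully on a typical fiber, which is $\PP^1$ or a rational surface. An elementary abelian group of birational self-maps of a rational surface has rank at most $4$ by \cite{Be07}. So the rank of $H$ is at most $7$.
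\end{proof}

Write $Z^\vee=\mathrm{RHom}_\ZZ(Z,\ZZ)[-8]$ for a complex $Z$. Poincar\'e duality gives
\[
M^\vee=M,\qquad P^\vee=\CCh(S)[-2]\oplus\CCh(B)[-2],\qquad Q^\vee=\Cone(b^\vee\colon P^\vee\to M),
\]
and the components of $b^\vee$ are $\widehat\imath_{E*}\rho_E^*$ and $i_{E*}q_E^*$. Using canonical truncations, put
\[
N_0=\Cone(\tau_{\leq3}A\to Q),\qquad N_1=\Cone(\tau_{\leq3}P^\vee\to M).
\]
The morphisms $Q\to N$ and $M\to Q^\vee$ factor through $N_0$ and $N_1$, respectively.

\begin{lemma}
\label{lem-N-tame}
The complexes $N_0$ and $N_1$ are tame below degree $4$, and the kernel of $\HH^4(Q)\to\HH^4(M)$ is small.
\end{lemma}

\begin{proof}
Let $k=0$ or $1$. By Proposition~\ref{prop-structure}(1), each member of $\EE_0$ is rational or is bimeromorphic to a component of $K$. So $L_0^k$ is a sum of modules induced from uniformly small ones.

In the rest of the proof we work modulo small modules. All maps below are equivariant, and smallness of their kernels and cokernels can be checked on the underlying abelian groups. For this purpose the non-exceptional components, whose number and bimeromorphic types are fixed, can be ignored. Thus Lemma~\ref{lem-low-degree} shows that the Gysin maps give an isomorphism
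\begin{equation}
\label{eq-decomposition}
\HH^{k+2}(M)\simeq L_0^k\oplus L_1^k\oplus L_2^k.
\end{equation}
The morphism $b^\vee$ identifies $\HH^{k+2}(P^\vee)$ with $L_1^k\oplus L_2^k$. The complex $\tau_{\leq3}P^\vee$ has cohomology only in degrees $2$ and $3$. Hence $\HH^0(N_1)$ and $\HH^1(N_1)$ are small, and $\HH^{k+2}(N_1)\simeq L_0^k$.

By Proposition~\ref{prop-structure}(3), the morphism $b$ maps $L_2^k$ isomorphically onto $\HH^{k+2}(P)=\HH^k(S)$. For $k=1$ this gives the assertion about $\HH^4(Q)$. It also shows that $\HH^{k+2}(Q)$ is the kernel of $b$ on \eqref{eq-decomposition}, and that this kernel projects isomorphically onto $L_0^k\oplus L_1^k$.

We have $\HH^{k+2}(A)=L_1^k$. Since $m_E=1$ and $\TT(E)\setminus\{E\}\subset\EE_2$ for $E\in\EE_1$, the composition of $a$ with this projection is the inclusion of $L_1^k$. Hence $\HH^0(N_0)$ and $\HH^1(N_0)$ are small, and $\HH^{k+2}(N_0)\simeq L_0^k$. Neither complex has cohomology in negative degrees, so Lemma~\ref{lem-tame} completes the proof.
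\end{proof}

\begin{proposition}
\label{prop-fourfold}
Let $X$ be a compact complex fourfold with a non-zero holomorphic $4$-form $\Omega$. Then the finite subgroups of $\Bim(X)$ have bounded rank.
\end{proposition}

\begin{proof}
We may assume that $X$ is as in Section~\ref{subsec-models}. Since $\int_X\Omega\wedge\overline\Omega\neq0$, the intersection form on $T^4(X)$ is non-zero. Fix integral classes $t,t'$ as in Lemma~\ref{lem-classes} with $m=\int_Xt\,t'\neq0$. Let $G$ and $Y$ be as in Construction~\ref{constr-complex}, and denote the pullbacks of $t$ and $t'$ to $Y$ by the same letters. They are $G$-invariant and vanish on every component of $D_Y$.

In particular, $b(t)=0$, so $t$ lifts to $\HH^4(Q)$. The obstruction to choosing an invariant lift lies in the first cohomology of $G$ with coefficients in the kernel of $\HH^4(Q)\to\HH^4(M)$. This cohomology group is negligible by Lemmas~\ref{lem-N-tame} and~\ref{lem-tame}. So $p^ct$ has a lift $t_Q\in\HH^4(Q)^G$. Applying Lemma~\ref{lem-browder}(1) to its image in $\HH^4(N_0)$, we get a morphism
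\[
u\colon\ZZ[-4]\to N_0\to N
\]
which sends $1$ to the image of $p^ct_Q$.

Next, apply Lemma~\ref{lem-browder}(1) to the image of $t'$ in $\HH^4(N_1)$. We get a morphism $\ZZ[-4]\to N_1\to Q^\vee$. Its dual is a morphism $v\colon Q\to\ZZ[-4]$. If an element of $\HH^4(Q)$ has image $x\in\HH^4(M)$, then $v$ sends it to $p^c\int_Yx\,t'$.

The complex $A$ has no cohomology above degree $4$, so
\[
\Hom(A,\ZZ[-4])=\Hom_G(\HH^4(A),\ZZ).
\]
The classes in $a(\HH^4(A))$ are sums of Gysin images from components of $D_Y$, and so they are orthogonal to $t'$. Therefore $v\circ\widetilde a=0$, and $v$ extends to a morphism $N\to\ZZ[-4]$. The composition of this extension with $u$ is multiplication by $p^cm$. By Lemmas~\ref{lem-N-thin} and~\ref{lem-browder}(2), the rank of $G$ is bounded.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
We may assume that $X$ is smooth. Suppose first that $n\leq4$. Multiplying $X$ by a complex torus, we assume that $n=4$. Choose $m$ as in Theorem~\ref{thm-loginov} and a non-zero $\omega\in\HH^0(X,mK_X)$. In the total space of the canonical bundle, the equation $\eta^m=\omega$ defines a finite cover of $X$ with at most $m$ irreducible components. Let $\widetilde X$ be a resolution of one of them. The tautological form gives a non-zero holomorphic $4$-form on $\widetilde X$.

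By Theorem~\ref{thm-loginov}, any finite subgroup of $\Bim(X)$ has a subgroup of bounded index which fixes $\omega$, and therefore acts bimeromorphically on the cover. A further subgroup of index at most $m$ preserves the chosen component and embeds into $\Bim(\widetilde X)$. So the assertion follows from Proposition~\ref{prop-fourfold}.

Now let $n$ be arbitrary. If $\kappa(X)\geq n-4$, let $\varphi\colon X\dashrightarrow W$ be the pluricanonical map. The group $\Bim(X)$ acts on $W$ through a projective linear group, whose finite subgroups have bounded rank. If we only know that $a(X)\geq n-4$, let $\varphi$ be the algebraic reduction. Then $W$ is projective, and the finite subgroups of $\Bim(W)$ have bounded rank by \cite{PSh14} and \cite{Bi21}, see \cite[\S3]{LMZ25}.

In both cases $\varphi$ is equivariant. After a modification it is holomorphic, and its typical fiber $F$ is a manifold of dimension at most $4$. Restricting a pluricanonical form shows that $\kappa(F)\geq0$. So the first part of the proof applies to $F$, and we conclude by Lemma~\ref{lem-fibration}.
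\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-main}]
We argue as in the proof of the corresponding statement for diffeomorphism groups in \cite{MiR19}. Choose $r$ such that every finite abelian subgroup of $\Bim(X)$ is generated by $r$ elements. Let $H$ be a Sylow $p$-subgroup of a finite subgroup of $\Bim(X)$, and let $H_0\subset H$ be a maximal normal abelian subgroup. Then $H/H_0$ embeds into $\Aut(H_0)$.

A $p$-subgroup of $\Aut(H_0)$ is generated by $r(5r-1)/2$ elements \cite[Lemma 5]{Ro65}, so $H$ has a bounded number of generators. A finite group whose Sylow subgroups are generated by $d$ elements is generated by $d+1$ elements \cite{Gu89}, \cite{Lu89}. This proves (1). If the exponent divides $e$, then $|H_0|\leq e^r$, so $|H|$ is bounded. Only the primes dividing $e$ occur, and (2) follows.
\end{proof}

\end{document}
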